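\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Loc}{\operatorname{\mathsf{Loc}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pisupp}{\pi\text{-}\supp}
\newcommand{\tH}{\widehat{H}}
\newcommand{\gam}{\varGamma}
\newcommand{\bbG}{\mathbb G}
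\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcP}{\mathcal P}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfL}{\mathsf L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[A direct proof of stratification]{A direct proof of stratification for\\ finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Benson, Iyengar, Krause, and Pevtsova that classifies the tensor ideal localising subcategories of the stable module category of a finite group scheme. Finite generation of cohomology is the only deep result it uses. The key step is a reduction to proper subgroup schemes by way of the stabilisers of vectors in a simple module.
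\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a finite group scheme over a field $k$ of characteristic $p>0$, and let $\StMod G$ be the stable category of all $G$-modules. Each module $M$ has a support $\supp_G(M)$, which is a subset of $\Proj H^*(G,k)$. Our purpose is to give a simpler proof of the following result of Benson, Iyengar, Krause, and Pevtsova \cite[Theorem~10.1]{BIKP}.

\begin{theorem*}[Theorem~\ref{th:stratification}]
The map $\sfC\mapsto\bigcup_{M\in\sfC}\supp_G(M)$ is a bijection from the tensor ideal localising subcategories of $\StMod G$ to the subsets of $\Proj H^*(G,k)$.
\end{theorem*}

No condition is placed on $G$ or on $k$. We also recover the form of the theorem that is stated in the introduction to \cite{BIKP}.

\begin{theorem*}[Corollaries~\ref{co:pisupp} and \ref{co:building}]
Support coincides with $\pi$-support. A non-zero module $M$ can be built out of a non-zero module $N$ exactly when $\pisupp_G(M)\subseteq\pisupp_G(N)$.
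\end{theorem*}

\subsection*{A brief history}
The model for such theorems is Neeman's classification for commutative noetherian rings \cite{Ne}. Finite groups were treated in \cite{BIK2}, and again in \cite{BIKPa}, where the classification is deduced from the fact that $\pi$-cosupport detects projectivity. For finite group schemes that approach met an obstacle at Frobenius kernels; see \cite[Remark~5.6]{BIKP}.

The proof in \cite{BIKP} therefore takes a longer route. It first shows that $\pi$-support detects projectivity, using Suslin's theorem on nilpotence \cite{Su}, Pevtsova's theorem on Frobenius kernels of reductive groups \cite{Pe}, and the description of the space of $\pi$-points by Friedlander and Pevtsova \cite{FP2}. These in turn rest on the theory of one-parameter subgroups \cite{SFB}. It then proves minimality at closed points, reaches the other points by constructing generic points and Koszul objects, and concludes with a local to global principle. Later extensions, such as \cite{BBIKP}, take the theorem as an input, and we know of no second proof for general $G$.

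\subsection*{Structure of the proof}
None of the results just listed is used here. We take for granted the finite generation theorem of Friedlander and Suslin, the formal properties of support, a lemma of linear algebra, and classical tools such as Steenrod operations and Brown representability. There are three steps.

First we prove directly that $\pi$-cosupport detects projectivity (Theorem~\ref{th:detection}), by induction on the order of $G$. If $G$ is not unipotent, it has a non-trivial simple module $V$, and the stabiliser of a non-zero vector of $V$ is a proper subgroup scheme. A \v Cech complex on the projective space of $V$ then builds every finite dimensional module out of modules induced from these stabilisers. This one argument replaces the reductions through Frobenius kernels, connected group schemes, and component groups. The unipotent case follows Serre \cite{Se}, Chouinard \cite{Ch}, Bendel \cite{Be}, and \cite{SFB}, together with the Kronecker quiver argument of \cite{BCR} in the form given in \cite{BIKPa}. The outcome is that the modules induced from $\pi$-points, called point modules, generate $\StMod G$.

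Next, each of these generators either annihilates a given module $M$ or is built out of $M$ (Lemma~\ref{le:dichotomy}). So every tensor ideal localising subcategory is generated by point modules. These modules come from \cite[Section~9]{BIKP} and \cite{BIKPb}, and our two lemmas about them adapt arguments from those papers. The principle that generation by residue objects leads to stratification goes back to \cite{Ne}; see \cite{BHSZ} for a general version.

Finally, $\pi$-points lying over the same prime detect the same modules (Theorem~\ref{th:same-prime}). This is a result of Friedlander and Pevtsova \cite{FP2}, and a reader who grants it, as is done in \cite{BIKP}, may skip Section~\ref{se:same-prime}. We derive it from Nakayama's lemma and the indecomposability of a module constructed by Benson and Krause \cite{BK}. The argument is in the spirit of the connectedness theorems of Carlson \cite{Ca} and Sanders \cite{Sa}.

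To our knowledge, what is new are the proofs in Sections~\ref{se:stabilisers} and \ref{se:same-prime}. The closest precedent for the former is the reduction to Borel subgroups by means of the flag variety in \cite{SFB,Pe,NP}.

\part{Recollections}

\section{$\pi$-points}

This section fixes notation and singles out a convenient class of $\pi$-points. Our reference for group schemes is \cite{Ja}.

\subsection*{The stable module category}
We identify $G$-modules with modules over the group algebra $kG$, the dual of the coordinate algebra $k[G]$. Its dimension is the \emph{order} of $G$. The tensor triangulated category $\StMod G$ is compactly generated by the finite dimensional modules, and its zero objects are the projective modules. We write $\sHom^*_G$ for its graded morphisms, $\tH^*(G,M)$ for $\sHom_G^*(k,M)$, and $\Loc^\otimes(-)$ for the tensor ideal localising subcategory generated by a class of modules.

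The group scheme $G$ is \emph{unipotent} if $k$ is its only simple module. In that case $\tH^*(G,M)=0$ implies that $M$ is projective.

A finite dimensional module $X$, with dual $X^\vee$, is a summand of $X\otimes X^\vee\otimes X$. Hence in $\StMod G$
\begin{equation}\label{eq:dual}
X\otimes M=0\iff X^\vee\otimes M=0 .
\end{equation}

\subsection*{Change of group and field}
Let $K/k$ be a field extension. Set $KG=K\otimes_kkG$, and consider the $G_K$-modules $M_K=K\otimes_kM$ and $M^K=\Hom_k(K,M)$. If $H$ is a subgroup scheme of $G_K$, then $KG$ is projective over $KH$. For an $H$-module $Y$ let $\Phi_H(Y)$ be $KG\otimes_{KH}Y$, viewed as a $G$-module. This gives an exact functor on stable categories. Adjunction and the tensor identity yield natural isomorphisms
\begin{gather}
\sHom_G^*(\Phi_H(Y),N)\cong\sHom_H^*(Y,N^K),\label{eq:adjunction}\\
\Phi_H(Y\otimes_KM_K)\cong\Phi_H(Y)\otimes_kM.\label{eq:projection}
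\end{gather}

\subsection*{Point modules}
A \emph{$\pi$-point} of $G$ over $K$ is a flat map of $K$-algebras $\alpha\colon K[t]/(t^p)\to KG$ whose image lies in $KU$ for a unipotent abelian subgroup scheme $U$ of $G_K$. Restriction along $\alpha$ is written $\alpha^*$. The \emph{point module} $\Delta_\alpha$ is $KG/KG\alpha(t)$, viewed as a $G$-module. Thus
\begin{equation}\label{eq:point}
\Delta_\alpha=\Phi_U(Y_\alpha)\quad\text{where}\quad Y_\alpha=KU\otimes_{K[t]/(t^p)}K .
\end{equation}
By adjunction,
\begin{equation}\label{eq:perp}
\sHom_G^*(\Delta_\alpha,N)=0\iff \alpha^*(N^K)\text{ is projective.}
\end{equation}
Taking $N=k$ shows that $\Delta_\alpha$ is not projective.

\subsection*{Standard $\pi$-points}
The \emph{quasi-elementary} group schemes are the products $\mcE_{r,s}=\bbG_{a(r)}\times(\bbZ/p)^s$ with $r,s\ge0$, where $k[\bbG_{a(r)}]=k[T]/(T^{p^r})$ and $T$ is primitive. Let $\{v_j\}$ be the basis of $k\bbG_{a(r)}$ dual to $\{T^j\}$. Set $u_j=v_{p^j}$ and $u_{-1}=0$. Let $g_1,\dots,g_s$ be the usual generators of $(\bbZ/p)^s$ and set $z_i=g_i-1$. Then
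\[
K\mcE_{r,s}=K[u_0,\dots,u_{r-1},z_1,\dots,z_s]/(u_j^p,z_i^p).
\]
Write $J$ for the radical of this algebra. Any $w_1,\dots,w_n\in J$ that give a basis of $J/J^2$ also give a presentation $K\mcE_{r,s}=K[w_1,\dots,w_n]/(w_i^p)$. So the maps in the next definition are $\pi$-points.

\begin{definition}
A \emph{standard} $\pi$-point of $G$ is a map $\alpha\colon K[t]/(t^p)\to KG$, with $K$ algebraically closed, such that
\[
\alpha(t)=\phi(u_{r-1}+c_1z_1+\dots+c_sz_s)\neq0
\]
for some embedding $\phi\colon(\mcE_{r,s})_K\to G_K$ and some $c\in K^s$.
\end{definition}

A standard $\pi$-point of a subgroup scheme of $G_K$ is one of $G$, and it remains standard over any larger algebraically closed field.

We need one fact of linear algebra \cite[Proposition~2.2]{FP1}. Let $a,b,c$ be commuting operators on a vector space, with $a^p=b^p=c^p=0$. Then the space is free over $K[t]/(t^p)$ with $t$ acting as $a$ if and only if it is free with $t$ acting as $a+bc$.

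\begin{lemma}\label{le:standard}
Let $K$ be algebraically closed and $N$ a $K\mcE_{r,s}$-module. If $\alpha^*N$ is projective for all standard $\pi$-points $\alpha$ of $\mcE_{r,s}$ over $K$, then $N$ is projective over $K[w]$ for all $w\in J\setminus J^2$.
\end{lemma}

\begin{proof}
By the fact just recalled, it suffices to find a standard $\alpha$ with $\alpha(t)\equiv w$ modulo $J^2$. Write $w\equiv\sum b_ju_j+\sum c_iz_i$. Passing to a subgroup scheme $\mcE_{r',s}$, we may assume that $r=0$ or $b_{r-1}\ne0$. The first case is clear. In the second, define $a_i\in K$ by $a_{r-1-j}^{p^j}=b_j$. As $a_0\neq0$, the substitution $T\mapsto\sum_{i<r}a_iT^{p^i}$ defines an automorphism $\psi$ of $\bbG_{a(r)}$. The functional $\psi(u_{r-1})$ takes the value $b_j$ on $T^{p^j}$, so $\psi(u_{r-1})\equiv\sum b_ju_j$. Now take $\phi=\psi\times\mathrm{id}$.
\end{proof}

\section{Support via cohomology}

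Set $R=H^*(G,k)$. The theorem of Friedlander and Suslin \cite[Theorem~1.1]{FS} states that this graded-commutative $k$-algebra is finitely generated, and that $H^*(G,C)$ is a finitely generated $R$-module when $C$ is finite dimensional. We identify $\Proj R$ with $\Proj R^{\mathrm{ev}}$.

\subsection*{The prime of a $\pi$-point}
A $\pi$-point $\alpha$ over $K$ induces a ring map
\[
H^*(\alpha)\colon R\longrightarrow\Ext^*_{K[t]/(t^p)}(K,K).
\]
The even part of the target is a polynomial ring $K[\xi]$ with $|\xi|=2$. The target is also $\Ext^*_{G_K}(KG/KG\alpha(t),K)$, so it is finitely generated over $K\otimes_kR$. Hence the prime ideal $\fp(\alpha)=\sqrt{\Ker H^*(\alpha)}$ belongs to $\Proj R$. More precisely, $H^*(\alpha)$ defines a $K$-valued point of $\Proj R^{\mathrm{ev}}$, and so embeds the residue field at $\fp(\alpha)$ in $K$. Following \cite{FP2}, set
\[
\pisupp_G(M)=\{\fp(\alpha)\mid\text{$\alpha$ is a $\pi$-point and $\alpha^*(M_K)$ is not projective}\}.
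\]
Corollary~\ref{co:pisupp} will show that this condition on $\alpha$ depends only on $\fp(\alpha)$.

\subsection*{Support}
The ring $R$ acts centrally on $\StMod G$ through the tensor product. Let $\fp\in\Proj R$. We say that a graded $R$-module is \emph{concentrated at $\fp$} if it is $\fp$-local and each of its elements is killed by a power of $\fp$. We say the same of a $G$-module $M$ if it holds for $\sHom_G^*(C,M)$ for all finite dimensional $C$.

In \cite{BIK1} exact functors $\gam_\fp$ on $\StMod G$ are constructed, and support is defined by
\[
\supp_G(M)=\{\fp\in\Proj R\mid\gam_\fp M\ne0\}.
\]
We use two formal properties \cite[Corollaries~5.9 and 8.3]{BIK1}. First, $\gam_\fp M\cong\gam_\fp k\otimes M$, so the modules with support in a given set form a tensor ideal localising subcategory. Second, if $M$ is concentrated at $\fp$, then $\gam_\fp M\cong M$ and $\gam_\fq M=0$ for $\fq\ne\fp$. It follows that modules concentrated at distinct primes have tensor product zero.

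The modules in the next lemma were introduced in \cite{BK}.

\begin{lemma}\label{le:T}
For each $\fp\in\Proj R$ there is a non-zero indecomposable object $T_\fp$ of $\StMod G$, concentrated at $\fp$, with the following property. If $X\ne0$ is concentrated at $\fp$, then $\sHom_G^*(C\otimes X,T_\fp)\ne0$ for some $G$-module $C$.
\end{lemma}

\begin{proof}
Let $I$ be the graded injective hull of $R/\fp$. It is indecomposable and concentrated at $\fp$. Brown representability gives an object $T_\fp$ and a natural isomorphism
\[
\sHom_G^*(-,T_\fp)\cong\Hom_R^*(\tH^*(G,-),I).
\]
Let $C$ be finite dimensional. The map $H^*(G,C)\to\tH^*(G,C)$ is bijective in positive degrees, and hence becomes bijective on localising at $\fp$. So $\sHom^*_G(C,T_\fp)\cong\Hom^*_R(H^*(G,C),I)$, which is concentrated at $\fp$ by finite generation. In particular $\tH^*(G,T_\fp)\cong I$. If $T_\fp=T'\oplus T''$, then one summand, say $T'$, has $\tH^*(G,T')=0$. Thus $\sHom_G^*(T',T_\fp)=0$ and $T'=0$.

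Given $X$, choose a finite dimensional $C$ with $\tH^*(G,C\otimes X)\neq0$. This $R$-module is concentrated at $\fp$, so it contains a shift of $R/\fp$ and admits a non-zero map to a shift of $I$.
\end{proof}

\part{Detecting projectivity with $\pi$-cosupport}

In Sections~\ref{se:stabilisers} and \ref{se:unipotent} the field $k$ is algebraically closed. We consider the following condition on a $G$-module $N$, and show that it forces $N$ to be projective unless $G$ is quasi-elementary.
\begin{itemize}
\item[$(*)$] For each algebraically closed extension $K/k$, the module $N^K$ is projective over every proper subgroup scheme of $G_K$.
\end{itemize}

\section{Stabilisers of vectors}\label{se:stabilisers}

We use three classical facts about a finite group scheme $G$ and a subgroup scheme $H$.
\begin{enumerate}[\quad\rm(a)]
\item A finitely generated commutative $G$-algebra is finite over its ring of invariants \cite[\S12]{Mu}.
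\item A $G$-equivariant $k[G/H]$-module is isomorphic, as a $G$-module, to $\ind_H^GY$, where $Y$ is its fibre at the base point \cite{CPS}.
\item There is a character $\mu$ of $H$ with $\ind_H^GY\cong kG\otimes_{kH}(Y\otimes\mu)$ \cite[I.8.17]{Ja}.
\end{enumerate}

\begin{proposition}\label{pr:non-unipotent}
If $G$ is not unipotent and $N$ satisfies $(*)$, then $N$ is projective.
\end{proposition}

\begin{proof}
Let $\sfL$ be the class of $G$-modules $M$ with $\sHom_G^*(M,N)=0$. It is closed under direct sums and summands. If it contains all but one of the terms of a bounded exact complex, then it contains that term too. By the telescope sequence it is therefore closed under unions of ascending sequences. We have to show that every finite dimensional module $C$ lies in $\sfL$.

Choose a non-trivial simple module $V$, so that $V^G=0$, and let $S$ be the algebra of polynomial functions on $V$. By (a) and Noether normalisation, there are homogeneous invariants $f_1,\dots,f_n$ of positive degree such that $S$ is finite over the polynomial ring $B=k[f_1,\dots,f_n]$. Since $S$ is Cohen--Macaulay, it is free over $B$.

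\medskip
\emph{Step} 1. \emph{Let $K/k$ be algebraically closed and let $L$ be a finite dimensional $G_K$-equivariant $S_K$-module whose support in $V_K$ avoids the origin. Then $L\in\sfL$.}

We may assume that $L$ is simple as an equivariant module. Pick a point $x$ in its support, with maximal ideal $\fm_x$ and scheme-theoretic stabiliser $H$. Then $H\ne G_K$, because $x\neq0$ and $(V_K)^{G_K}=K\otimes V^G=0$. The orbit $G_K/H$ is a closed subscheme of $V_K$. Its ideal $I$ is $G_K$-stable, and $IL\subseteq\fm_xL\ne L$, so $IL=0$. By (b) and (c), the $G$-module $L$ has the form $\Phi_H(Y)$. It lies in $\sfL$ by \eqref{eq:adjunction} and $(*)$.

\medskip
\emph{Step} 2. \emph{If $f$ is a non-empty product of the $f_i$, then $S[f^{-1}]\otimes_k C\in\sfL$.}

The functor $\Psi=-\otimes_BS\otimes_kC$ from $B$-modules to $G$-modules is exact and preserves colimits. Let $\fq$ be a prime of $B$, not necessarily homogeneous, with $f\notin\fq$. Let $K$ be an algebraic closure of its residue field $\kappa(\fq)$. Step~1 applies to $\Psi(K)$, since $f$ acts invertibly on it. So its summand $\Psi(\kappa(\fq))$ is in $\sfL$.

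The injective hull $E(B/\fq)$ is the union of an ascending sequence of $B_\fq$-modules of finite length, so $\Psi(E(B/\fq))\in\sfL$. The regular ring $B[f^{-1}]$ has a finite injective resolution whose terms are direct sums of such hulls. Hence $\Psi(B[f^{-1}])\in\sfL$, as claimed.

\medskip
\emph{Step} 3. The affine open sets $\{f_i\neq0\}$ cover the projective space $\Proj S$, whose structure sheaf has cohomology $k$ in degree zero and none in higher degrees. So the \v Cech complex
\[
0\to k\to\bigoplus_iS[f_i^{-1}]_0\to\bigoplus_{i<j}S[(f_if_j)^{-1}]_0\to\dots\to S[(f_1\cdots f_n)^{-1}]_0\to0
\]
is an exact sequence of $G$-modules. Tensor it with $C$. The degree zero part $S[f^{-1}]_0$ is a summand of the $G$-module $S[f^{-1}]$, so by Step~2 all terms after $C$ lie in $\sfL$. Therefore $C\in\sfL$.
\end{proof}

\section{Unipotent group schemes}\label{se:unipotent}

In this section $G$ is unipotent. Set $P=H^1(G,k)=\Hom(G,\bbG_a)$. This is the space of primitive elements of $k[G]$, and we write $F\colon P\to P$ for the $p$th power map of $k[G]$. Call $\phi\in P$ \emph{basic} if $\phi\ne0$ and $F\phi\in\{0,\phi\}$. Such a $\phi$ maps $G$ onto $\bbG_{a(1)}$ or $\bbZ/p$.

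Each $F$-stable subspace of $P$ is the direct sum of a part on which $F$ is nilpotent and a part with a basis fixed by $F$; see \cite[\S14]{Mu}. In particular, if the subspace is non-zero then it contains a basic element.

\subsection*{Steenrod operations}
The cohomology of a finite group scheme carries natural operations $\mcP^i$ and $\beta\mcP^i$, or $\Sq^i$ when $p=2$. They are additive, semilinear for the Frobenius map of $k$, and satisfy the Cartan formulas \cite{Ma}. Write $\beta\colon P\to H^2(G,k)$ for $\beta\mcP^0$, respectively $\Sq^1$. When $p=2$ we also write $\mcP^0$ for $\Sq^0$.

For a quasi-elementary group scheme the operations are as follows \cite[Section~2]{Be}. If $p$ is odd, the cohomology ring is $\bigwedge(P)\otimes\mathrm{Sym}(\beta P)$, with $\beta$ injective, and for $\lambda\in P$
\[
\mcP^0\lambda=F\lambda,\qquad\beta\mcP^0\lambda=\beta\lambda,\qquad\mcP^0(\beta\lambda)=\beta F\lambda,\qquad\mcP^1(\beta\lambda)=(\beta\lambda)^p.
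\]
All other $\mcP^i$ and $\beta\mcP^i$ vanish on $\lambda$ and $\beta\lambda$. If $p=2$, the ring is $\mathrm{Sym}(P)$, and the total square of $\lambda$ is $F\lambda+\lambda^2$.

\begin{lemma}\label{le:periodic}
If $\phi$ is basic and $N$ is projective over $\Ker\phi$, then $\beta\phi$ acts bijectively on $\tH^*(G,N)$.
\end{lemma}

\begin{proof}
Set $Q=G/\Ker\phi$, so that $kQ\cong k[t]/(t^p)$. Up to a non-zero scalar, $\beta\phi$ is the class of the extension $0\to k\to kQ\to kQ\to k\to0$. It therefore acts as a composite of two connecting maps. Both are bijective, because $\sHom_G^*(kQ,N)\cong\tH^*(\Ker\phi,N)=0$.
\end{proof}

The next lemma is Serre's theorem \cite{Se}, as extended in \cite{SFB,Be}. We include a proof.

\begin{lemma}\label{le:serre}
If $\dim\Ker F\le1$ and $G$ is not quasi-elementary, then some product of classes $\beta\phi$, with each $\phi$ basic, is zero.
\end{lemma}

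\begin{proof}
The space $P$ has a basis $e,Fe,\dots,F^{r-1}e,e_1,\dots,e_s$ with $F^re=0$ and $Fe_i=e_i$. Then $(e,e_1,\dots,e_s)$ is a homomorphism $G\to\mcE=\mcE_{r,s}$ that identifies $H^1(\mcE,k)$ with $P$. The map $kG\to k\mcE$ is onto modulo $J^2$, and hence onto. The kernel $H$ of $G\to\mcE$ is non-trivial by hypothesis, so $H^1(H,k)^{\mcE}\ne0$ by unipotence. The five term exact sequence now gives a non-zero class $z$ of degree two in
\[
I=\Ker\bigl(H^*(\mcE,k)\to R\bigr).
\]
This ideal is stable under the Steenrod operations.

Up to scalars there are only finitely many basic elements. By the Nullstellensatz, it suffices to show that each $k$-algebra map $v\colon R\to k$ kills $\beta\phi$ for some basic $\phi$. Suppose that $v$ does not, and define linear forms $\ell_0,\ell_1,\dots$ on $P$ by
\[
\ell_i(\lambda)^{p^{i+1}}=v(\beta F^i\lambda).
\]
Their common kernel is $F$-stable and contains no basic element, so it is zero. Thus the $\ell_i$ span $P^\vee$.

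Write $z=\sum_\nu\lambda_\nu\mu_\nu+\beta\eta$ with $\lambda_\nu,\mu_\nu,\eta\in P$. View $\omega=\sum_\nu\lambda_\nu\wedge\mu_\nu$ as an alternating form on $P^\vee$. We claim that for $j\geq1$ the ideal $I$ contains
\[
\rho_j=\sum_\nu\bigl((\beta\lambda_\nu)^{p^j}\beta F^j\mu_\nu-(\beta\mu_\nu)^{p^j}\beta F^j\lambda_\nu\bigr).
\]
For $p$ odd, set $y_j=\sum_\nu\bigl((\beta\lambda_\nu)^{p^{j-1}}F^j\mu_\nu-(\beta\mu_\nu)^{p^{j-1}}F^j\lambda_\nu\bigr)$. The Cartan formulas give
\[
y_1=\beta\mcP^0z,\qquad y_{j+1}=\mcP^{p^{j-1}}y_j,\qquad\rho_j=\beta\mcP^{p^{j-1}}y_j .
\]
For $p=2$, set $y_j=\sum_\nu(\lambda_\nu^{2^j}F^j\mu_\nu+\mu_\nu^{2^j}F^j\lambda_\nu)$. Then $y_1=\Sq^1z$, $y_{j+1}=\Sq^{2^j}y_j$, and $\rho_j=y_j^2$. This proves the claim. For $i\geq0$ and $j\geq1$ it follows that
\[
0=v\bigl((\mcP^0)^i\rho_j\bigr)=\omega(\ell_i,\ell_{i+j})^{p^{i+j+1}}.
\]
Hence $\omega=0$. So $\sum\lambda_\nu\mu_\nu$ is zero if $p$ is odd, and is a square if $p=2$. In either case $z=\beta\eta'$ for some $\eta'\in P$. Now $0=v((\mcP^0)^iz)=\ell_i(\eta')^{p^{i+1}}$ for all $i$. Therefore $\eta'=0$ and $z=0$, a contradiction.
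\end{proof}

\begin{proposition}\label{pr:unipotent}
If $G$ is unipotent but not quasi-elementary, and $N$ satisfies $(*)$, then $N$ is projective.
\end{proposition}

\begin{proof}
We show that $V=\tH^i(G,N)$ is zero for each $i$. When $\dim\Ker F\le1$ this follows from Lemmas~\ref{le:periodic} and \ref{le:serre}.

Otherwise choose linearly independent $\phi,\psi\in\Ker F$, and set $x=\beta\phi$ and $y=\beta\psi$. Let $K/k$ be algebraically closed and $a\in K$. The element $\psi-a^{1/p}\phi$ is basic for $G_K$, and $\beta$ sends it to $y-ax$. By Lemma~\ref{le:periodic}, both $x$ and $y-ax$ act bijectively on
\[
\tH^*(G_K,N^K)\cong\Hom_k(K,\tH^*(G,N)),
\]
where $\Hom_k$ is taken degree by degree.

First take $K=k$. The operator $\theta=x^{-1}y$ on $V$ has $\theta-a$ invertible for all $a\in k$. So $V$ is a vector space over the rational function field $k(\tau)$, with $\tau$ acting as $\theta$. Now take $K$ to be an algebraic closure of $k(\tau)$. Every $k(\tau)$-linear map $h\colon K\to V$ is killed by $y-\tau x$, since $y\,h(b)-x\,h(\tau b)=0$ for $b\in K$. All such maps are therefore zero, and $V=0$.
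\end{proof}

\section{Finite group schemes}

We return to an arbitrary field $k$ and combine the two reductions.

\begin{theorem}\label{th:detection}
Let $N$ be a $G$-module. If $\alpha^*(N^K)$ is projective for every standard $\pi$-point $\alpha\colon K[t]/(t^p)\to KG$, then $N$ is projective.
\end{theorem}

\begin{proof}
We use induction on the order of $G$, for all fields at once. Since $(N^K)^L\cong N^L$ for $L\supseteq K$, the hypothesis passes to $N^K$ as a module over any subgroup scheme of $G_K$. The $G$-module $N$ is a summand of $N^K$, and $KG$ is free over $kG$, so we may assume that $k$ is algebraically closed. By induction $N$ satisfies $(*)$. If $G$ is not quasi-elementary, Propositions~\ref{pr:non-unipotent} and \ref{pr:unipotent} complete the proof.

Let $G=\mcE_{r,s}$ and $n=r+s$. There is nothing to prove for $n=0$, and for $n=1$ there is a standard $\pi$-point over $k$ that is an isomorphism. For $n\ge2$, identify the algebra $kG$ with the group algebra of $G'=(\bbG_{a(1)})^n$. This group scheme has the same order as $G$ and is not quasi-elementary, so the theorem has just been proved for it. The only non-trivial $\mcE_{r',s'}$ that embeds in $G'_K$ is $\bbG_{a(1)}$. Hence a standard $\pi$-point of $G'$ sends $t$ to a non-zero primitive element, which lies in $J\setminus J^2$. By Lemma~\ref{le:standard}, $N$ satisfies the hypothesis as a $G'$-module. So $N$ is projective.
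\end{proof}

\begin{corollary}\label{co:generation}
Each $G$-module $M$ lies in the localising subcategory of $\StMod G$ generated by the modules $\Delta_\alpha\otimes M$ with $\alpha$ standard.
\end{corollary}

\begin{proof}
It suffices to treat $M=k$. A standard $\pi$-point is extended from one over the algebraic closure of a finitely generated extension of $k$. Extending scalars replaces a point module by a direct sum of copies of itself. So the subcategory in question is generated by a set, and its inclusion has a right adjoint \cite[Sections~5 and 7]{Kr}. The cone $N$ of the counit at $k$ satisfies $\sHom_G^*(\Delta_\alpha,N)=0$ for all standard $\alpha$. It is zero by \eqref{eq:perp} and Theorem~\ref{th:detection}.
\end{proof}

\part{Minimal localising subcategories}

\section{Point modules}

The two lemmas in this section say that point modules behave like residue fields. We use the notation $U$ and $Y=Y_\alpha$ from \eqref{eq:point}.

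\begin{lemma}\label{le:support}
For any $\pi$-point $\alpha$, the module $\Delta_\alpha$ is concentrated at $\fp(\alpha)$. Hence its support is $\{\fp(\alpha)\}$.
\end{lemma}

\begin{proof}
The ring $R$ acts on $\sHom_U^*(Y,K)\cong\sHom^*_{K[t]/(t^p)}(K,K)$ through $H^*(\alpha)$. So a homogeneous $\zeta\in R$ acts nilpotently if $\zeta\in\fp(\alpha)$, and bijectively otherwise. The same holds on $\sHom_U^*(Y,Y)$, because $Y$ has a finite filtration with factors $K$. Thus $Y\otimes\zeta_K$ is nilpotent in the first case and invertible in the second. By \eqref{eq:projection}, so is $\Delta_\alpha\otimes\zeta$. This gives the first claim, and the second follows because $\Delta_\alpha\ne0$.
\end{proof}

\begin{lemma}\label{le:dichotomy}
Let $\alpha$ be a $\pi$-point over $K$ and $M$ a $G$-module.
\begin{enumerate}[\quad\rm(1)]
\item If $\alpha^*(M_K)$ is projective, then $\Delta_\alpha\otimes M=0$.
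\item If $\alpha^*(M_K)$ is not projective and $\alpha$ is standard, then $\Delta_\alpha\in\Loc^\otimes(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the restriction of $M_K$ to $U$, and set $A=K[t]/(t^p)$.

(1) We have $\tH^*(U,Y^\vee\otimes N)\cong\sHom^*_A(K,\alpha^*N)=0$. As $U$ is unipotent, $Y^\vee\otimes N=0$. Now apply \eqref{eq:dual} and \eqref{eq:projection}.

(2) Every $A$-module is a direct sum of modules $A_i=K[t]/(t^i)$, so $\alpha^*N$ has a summand $A_i$ with $0<i<p$. The exact sequences $0\to A_j\to A_{j-1}\oplus A_{j+1}\to A_j\to0$ for $1<j\leq i$ show that $K=A_1$ is in the thick subcategory generated by $\alpha^*N$. Hence $Y$ is in the thick subcategory of $\StMod U$ generated by $KU\otimes_A\alpha^*N$.

Since $\alpha$ is standard, we can choose $U$ with $KU=K[w_1,\dots,w_n]/(w_i^p)$ and $w_1=\alpha(t)$. Give this algebra a second comultiplication, for which the $w_i$ are primitive, and write $\otimes'$ for the resulting tensor product. Now $A$ is a Hopf subalgebra, so $KU\otimes_A\alpha^*N\cong Y\otimes'N$. This $KU$-module has a finite filtration with factors $N$. Thus $Y$ is in the thick subcategory generated by $N$. Applying $\Phi_U$, we find that $\Delta_\alpha$ is in the thick subcategory generated by $\Phi_U(N)\cong\Phi_U(K)\otimes M$.
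\end{proof}

\section{The $\pi$-points over a given prime}\label{se:same-prime}

In this section we compare standard $\pi$-points with the same prime. The first task is to show that over a closed point only finite dimensional point modules are needed. The variety $W$ used for this is a variant of the variety of one-parameter subgroups studied in \cite{SFB}.

\begin{lemma}\label{le:rational}
Let $k$ be algebraically closed and $\alpha$ a standard $\pi$-point over $K$ such that $\fp(\alpha)$ is a closed point. Then $\alpha(t)$ is a scalar multiple of $\alpha_0(t)$ for a standard $\pi$-point $\alpha_0$ over $k$. In particular, $\fp(\alpha_0)=\fp(\alpha)$ and $\Delta_\alpha$ is a direct sum of copies of $\Delta_{\alpha_0}$.
\end{lemma}

\begin{proof}
Grade $k[t]/(t^p)$ by giving $t$ weight one. The space $\Tor_{2n}^{k[t]/(t^p)}(k,k)$ is one dimensional, of weight $pn$. So the class dual to $\xi^n$ is represented in the bar complex by a linear combination of symbols $[t^{i_1}|\cdots|t^{i_{2n}}]$ with $\sum i_j=pn$. Substitute a variable element of $kG$ for $t$, and evaluate a cocycle representing $\zeta\in R^{2n}$ on the result. This gives a homogeneous polynomial function $f_\zeta$ of degree $pn$ on $kG$ such that
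\[
H^*(\gamma)(\zeta)=f_\zeta(\gamma(t))\,\xi^n\quad\text{for every $\pi$-point $\gamma$.}
\]

Write $\alpha(t)=\phi(u_{r-1}+\sum c_iz_i)$. The elements $h_i=\phi(g_i)$ lie in $G(K)=G(k)$. Let $W$ be the affine algebraic set of pairs $(\psi,d)$, where $\psi\colon\mcE_{r,s}\to G$ is a homomorphism with $\psi(g_i)=h_i$ and $d$ is an $s$-tuple of scalars. Its coordinates are those of $d$ and of the vectors $\psi(v_j)$ for $0<j<p^r$. It is defined over $k$, and $(\phi,c)\in W(K)$.

Give $\psi(v_j)$ weight $j$ and $d$ weight $q$, where $q=p^{r-1}$ if $r>0$ and $q=1$ otherwise. Since $T\mapsto aT$ is an endomorphism of $\bbG_{a(r)}$ for each scalar $a$, the set $W$ is a cone for these weights. So $k[W]$ is non-negatively graded, with $k$ in degree zero. The map
\[
w\colon W\longrightarrow kG,\qquad w(\psi,d)=\psi(u_{r-1})+\sum d_i(h_i-1)
\]
is homogeneous of degree $q$.

Each $(\psi,d)\in W(k)$ other than the origin yields a standard $\pi$-point $t\mapsto w(\psi,d)$. Indeed, $\psi$ is injective on $(\bbZ/p)^s$, so its kernel is $\bbG_{a(r-r')}$ for some $r'\leq r$. Thus $\psi$ is the composite of an embedding of $\mcE_{r',s}$ and the map $\mcE_{r,s}\to\mcE_{r',s}$ given by $T\mapsto T^{p^{r-r'}}$. The latter sends $u_{r-1}$ to $u_{r'-1}$. If $r'=0$, then all the coordinates $\psi(v_j)$ vanish, and so $d\neq0$.

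The prime of this $\pi$-point lies in $\Proj R$. Hence the homogeneous functions $f_\zeta\circ w$, for $\zeta$ of positive even degree, have no common zero in $W(k)$ except the origin. By the Nullstellensatz and the graded Nakayama lemma, $k[W]$ is finite over the subalgebra they generate.

Choose $\zeta_0\in R^{2m}\setminus\fp(\alpha)$ with $m>0$. Rescaling $(\phi,c)$ in the cone $W(K)$ multiplies $\alpha(t)$ by a scalar, so we may assume that $f_{\zeta_0}(\alpha(t))=1$. For $\zeta\in R^{2n}$, the element $f_\zeta(\alpha(t))^m$ is then the value of $\zeta^m/\zeta_0^n$ at the closed point $\fp(\alpha)$, whose residue field is $k$. So every $f_\zeta(\alpha(t))$ lies in $k$. By finiteness, the coordinates of $(\phi,c)$ are integral over $k$. Hence $(\phi,c)\in W(k)$.
\end{proof}

\begin{theorem}\label{th:same-prime}
Let $\alpha$ and $\alpha'$ be standard $\pi$-points, over $K$ and $K'$, with $\fp(\alpha)=\fp(\alpha')$. For any $G$-module $M$, if $\alpha^*(M_K)$ is projective then so is $\alpha'^*(M_{K'})$.
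\end{theorem}

\begin{proof}
Both $K$ and $K'$ are extensions of the residue field at the common prime. Embed them over that field in an algebraically closed field $L$. The extensions of $\alpha$ and $\alpha'$ to $L$ define the same $L$-valued point of $\Proj R^{\mathrm{ev}}$, and hence the same closed point of $\Proj H^*(G_L,L)$. Projectivity over $K[t]/(t^p)$ is unaffected by extension of scalars. Replacing $G$ and $M$ by $G_L$ and $M_L$, we may thus assume that $k=K=K'$ and that the common prime is a closed point $\fm$.

Suppose that $\alpha^*M$ is projective and $\alpha'^*M$ is not. Consider the standard $\pi$-points $\gamma$ over $k$ with $\fp(\gamma)=\fm$, and set
\[
\sfA=\Loc^\otimes(\Delta_\gamma\mid\gamma^*M\text{ projective}),\qquad
\sfB=\Loc^\otimes(\Delta_\gamma\mid\gamma^*M\text{ not projective}).
\]
By Lemma~\ref{le:support}, each contains a non-zero module concentrated at $\fm$. Lemma~\ref{le:dichotomy} gives $\sfA\otimes M=0$ and $\sfB\subseteq\Loc^\otimes(M)$, so $\sfA\otimes\sfB=0$.

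Let $\Delta_\gamma$ be a generator of one of these subcategories and $Z$ an object of the other. As $\Delta_\gamma$ is finite dimensional, \eqref{eq:dual} yields
\[
\sHom_G^*(C\otimes\Delta_\gamma,Z)\cong\sHom_G^*(C,\Delta_\gamma^\vee\otimes Z)=0\quad\text{for all $C$.}
\]
So there are no non-zero morphisms between $\sfA$ and $\sfB$ in either direction. Consequently the objects $A\oplus B$, with $A\in\sfA$ and $B\in\sfB$, form a tensor ideal localising subcategory.

This subcategory contains $\Delta_\gamma\otimes T_\fm$ for every standard $\pi$-point $\gamma$, over any field. If $\fp(\gamma)=\fm$ this follows from Lemma~\ref{le:rational}, and otherwise the product is zero. By Corollary~\ref{co:generation} the subcategory contains $T_\fm$. Being indecomposable, $T_\fm$ lies in one of $\sfA$ and $\sfB$. The other then has no non-zero morphisms to $T_\fm$, which contradicts Lemma~\ref{le:T}.
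\end{proof}

\part{Applications}

\section{Stratification}

The classification is now a formal consequence of the preceding parts.

\begin{proposition}\label{pr:ideal}
Let $M$ be a $G$-module and $\alpha$ a standard $\pi$-point over $K$. The following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\fp(\alpha)\in\supp_G(M)$;
\item $\alpha^*(M_K)$ is not projective;
\item $\Delta_\alpha\in\Loc^\otimes(M)$.
\end{enumerate}
Moreover, $\Loc^\otimes(M)=\Loc^\otimes(\Delta_\gamma\mid\gamma\text{ standard and }\fp(\gamma)\in\supp_G(M))$, and every point of $\Proj R$ is the prime of a standard $\pi$-point.
\end{proposition}

\begin{proof}
By Corollary~\ref{co:generation} and Lemma~\ref{le:dichotomy},
\[
\Loc^\otimes(M)=\Loc^\otimes(\Delta_\gamma\mid\text{$\gamma$ is standard and satisfies (2)}).
\]
So by Lemma~\ref{le:support}, $\supp_G(M)$ consists of the primes of the standard $\pi$-points that satisfy (2). Theorem~\ref{th:same-prime} now gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1) follow from Lemmas~\ref{le:dichotomy} and \ref{le:support}. The displayed equality is then the one asserted. For the last claim, take $M=T_\fp$.
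\end{proof}

\begin{theorem}\label{th:stratification}
Let $G$ be a finite group scheme over a field $k$ of positive characteristic. The map
\[
\sfC\longmapsto\supp_G(\sfC)=\bigcup_{M\in\sfC}\supp_G(M)
\]
is a bijection from the tensor ideal localising subcategories of $\StMod G$ to the subsets of $\Proj H^*(G,k)$, and both it and its inverse preserve inclusions. In particular, for each $\fp$ the modules with support in $\{\fp\}$ form a minimal non-zero tensor ideal localising subcategory. That is, $H^*(G,k)$ stratifies $\StMod G$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:ideal}, $\sfC$ is generated by the $\Delta_\gamma$ with $\gamma$ standard and $\fp(\gamma)\in\supp_G(\sfC)$. Thus $\sfC\subseteq\sfC'$ if and only if $\supp_G(\sfC)\subseteq\supp_G(\sfC')$. Any subset $\mathcal V$ of $\Proj R$ is the support of $\Loc^\otimes(T_\fp\mid\fp\in\mathcal V)$.
\end{proof}

\subsection*{Support equals $\pi$-support}
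It remains to pass from standard $\pi$-points to arbitrary ones.

\begin{corollary}\label{co:pisupp}
Let $\alpha$ be any $\pi$-point of $G$, over $K$. Then $\alpha^*(M_K)$ is projective if and only if $\fp(\alpha)\notin\supp_G(M)$. Hence $\pisupp_G(M)=\supp_G(M)$ for every $G$-module $M$.
\end{corollary}

\begin{proof}
Set $\fp=\fp(\alpha)$. If $\alpha^*(M_K)$ is projective, then $\Delta_\alpha\otimes M=0$ by Lemma~\ref{le:dichotomy}. Theorem~\ref{th:stratification} gives $\gam_\fp k\in\Loc^\otimes(\Delta_\alpha)$, so $\gam_\fp M=0$.

Conversely, suppose that $\fp\notin\supp_G(M)$. Take $U$ and $Y_\alpha$ as in \eqref{eq:point}, and let $N$ be the restriction of $M_K$ to $U$. Let $\fn\in\Proj H^*(U,K)$ be the prime of $\alpha$ as a $\pi$-point of $U$, and choose a standard $\pi$-point $\gamma$ of $U$ with prime $\fn$. As a $\pi$-point of $G$ it is standard and has prime $\fp$. Applying Proposition~\ref{pr:ideal} to $\gamma$, first for $G$ and then for $U$, gives $\gam_\fn N=0$. The $U$-module $Y_\alpha$ is concentrated at $\fn$ by Lemma~\ref{le:support}, so $Y_\alpha\otimes N\cong Y_\alpha\otimes\gam_\fn N=0$. By \eqref{eq:dual} we get $\sHom_U^*(Y_\alpha,N)=0$, which says that $\alpha^*N$ is projective.
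\end{proof}

As in \cite{BIKP}, a module is \emph{built out of} $N$ if it can be obtained from $N$ by forming direct sums, summands, extensions, syzygies, cosyzygies, and tensor products with simple modules.

\begin{corollary}\label{co:building}
For non-zero $G$-modules $M$ and $N$, the module $M$ is built out of $N$ exactly when $\pisupp_G(M)\subseteq\pisupp_G(N)$.
\end{corollary}

\begin{proof}
Every module has a finite filtration with semisimple factors, so the class of modules built out of $N$ is closed under tensoring with arbitrary modules. It contains the non-zero free module $kG\otimes N$, and hence all projectives. It therefore consists of the modules that lie in $\Loc^\otimes(N)$. Now apply Theorem~\ref{th:stratification} and Corollary~\ref{co:pisupp}.
\end{proof}

\end{document}
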